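# A short proof of the Cauchy–Fueter formula for $n$-regular functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frenkel and Libine proved a Cauchy–Fueter formula for $n$-regular functions, in which a boundary integral of $f$ returns $(\deg+n)\cdots(\deg+2)f$. We obtain it from the classical formula for $f$ itself by writing $Z=(Z-W)+W$ in one tensor factor at a time. In the $m$-th factor, the first summand contributes $m$ and the second contributes $\deg$. The argument uses no auxiliary regular functions, and it applies to arbitrary densities.

## 1. The theorem

### Notation

We follow the conventions of [FL]. Realize the quaternions $\mathbb H$ as matrices:
$$
W=\sum_{s=0}^3 w^se_s=\begin{pmatrix}w^0-iw^3&-iw^1-w^2\\-iw^1+w^2&w^0+iw^3\end{pmatrix}=(w_{ab}),
\qquad N(W)=\det W=|W|^2 .
$$
The Fueter operator $\nabla^+=\sum_s e_s\,\partial/\partial w^s$ and its quaternionic conjugate $\nabla$ are given by
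$$
\partial:=\tfrac12\nabla=\begin{pmatrix}\frac{\partial}{\partial w_{11}}&\frac{\partial}{\partial w_{21}}\\[2pt] \frac{\partial}{\partial w_{12}}&\frac{\partial}{\partial w_{22}}\end{pmatrix},
\qquad
\partial^+:=\tfrac12\nabla^+=\begin{pmatrix}\frac{\partial}{\partial w_{22}}&-\frac{\partial}{\partial w_{21}}\\[2pt] -\frac{\partial}{\partial w_{12}}&\frac{\partial}{\partial w_{11}}\end{pmatrix}.
$$
Thus $\partial=\sum_{a,b}E_{ab}\,\partial/\partial w_{ba}$, where the $E_{ab}$ are the matrix units.

Fix $n\ge1$, and let $\mathbb S=\mathbb C^2$ be the space of columns. For a $2\times2$ matrix $A$ of functions, forms or operators, $A_j$ denotes $A$ acting in the $j$-th factor, or *slot*, of $\mathbb S^{\otimes n}$. The operator exchanging two distinct slots $j$ and $m$ is
$$
\tau_{jm}=\sum_{a,b}(E_{ab})_j(E_{ba})_m .
$$

A $C^1$ function $f$ on an open subset of $\mathbb H$ is **left $n$-regular** if its values are symmetric tensors in $\mathbb S^{\otimes n}$ and $\partial_j^+f=0$ for every $j$. **Right $n$-regular** functions are defined in the same way, with rows in place of columns and the operators acting from the right. Put
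$$
\deg=\sum_{a,b}w_{ab}\frac{\partial}{\partial w_{ab}},\qquad
\mathrm D_n=(\deg+n)\cdots(\deg+2),\qquad
k_{n/2}(Z-W)=\partial_1\cdots\partial_n\frac1{N(Z-W)},
$$
with $\mathrm D_1=1$. Derivatives are taken in $W$ unless stated otherwise.

On the boundary of an open set $U\subset\mathbb H$, Fueter's $3$-form $Dz$ equals $\nu\,dS$. Here $\nu\in\mathbb H$ is the outward unit normal and $dS$ is surface measure.

**Theorem 1** (Frenkel–Libine [FL, Theorem 9]). *Let $U\subset\mathbb H$ be open and bounded, with piecewise $C^1$ boundary. For $1\le k\le n$, let*
$$
\omega_k=Z\otimes\cdots\otimes Dz\otimes\cdots\otimes Z\qquad(Dz\text{ in slot }k).
$$
*If $f$ is left $n$-regular on a neighborhood of $\overline U$, then*
$$
\frac1{2\pi^2}\int_{\partial U}k_{n/2}(Z-W)\,\omega_k\,f(Z)=
\begin{cases}\mathrm D_nf(W),&W\in U,\\0,&W\notin\overline U.\end{cases}\tag{1}
$$
*If $g$ is right $n$-regular on a neighborhood of $\overline U$, then*
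$$
\frac1{2\pi^2}\int_{\partial U}g(Z)\,\omega_k\,k_{n/2}(Z-W)=
\begin{cases}\mathrm D_ng(W),&W\in U,\\0,&W\notin\overline U.\end{cases}\tag{2}
$$

### Previous work

The case $n=1$ is Fueter's classical formula [F]; see also [S]. Frenkel and Libine proved the case $n=2$ in [FL2] and the general case in [FL]. I know of no other proof of the general case.

Their proof passes through the auxiliary function $h(Z)=(1\otimes Z\otimes\cdots\otimes Z)f(Z)$ and has three steps.

1. Show that $h$ is regular in the first slot [FL, Lemma 6]. This uses the fact that $\sum_s e_s\otimes e_s$ annihilates symmetric tensors [FL, Lemma 1].
2. Apply the classical formula to $h$ and differentiate it $n-1$ times.
3. Show that $\partial_2\cdots\partial_nh=\mathrm D_nf$. This iterated computation is indicated in one sentence there. It uses Lemma 1 again, together with the operator identity $2(\deg+2)=Z^+\nabla^++\nabla Z$ [FL, Lemma 8].

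The one-factor version of the multiplication in step 1 has since been studied further by Li and Zhang [LZ].

### What is new

The proof below never forms $h$. Steps 1 and 3 are replaced by a first-order recursion between the integrals themselves. It takes one application of the product rule to the explicit kernel and one substitution of the defining equation $\partial^+_mF=0$.

No lemma of [FL] is used, and Lemma 6 has no counterpart. The only traces of Lemmas 1 and 8 are the matrix of $\tau_{jm}$ above and the single line (6) below.

The recursion is the same as in one complex variable. If
$$
J_m(w)=\frac{(m-1)!}{2\pi i}\oint\frac{z^{m-1}f(z)}{(z-w)^m}\,dz,
$$
then replacing one factor $z$ by $(z-w)+w$ gives $J_m=\bigl(m-1+w\frac d{dw}\bigr)J_{m-1}$. As in this model, our recursion needs no hypothesis on the density being integrated. It therefore also proves a more general statement, Theorem 2.

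The sums $\tau_{1m}+\cdots+\tau_{m-1,m}$ that occur below are the Jucys–Murphy elements. Their appearance when matrix derivatives are moved past matrix coordinates is familiar from the proofs of the higher Capelli identities by Okounkov [O] and Molev [M].

## 2. Proof of Theorem 1

We first prove (1) for $k=1$. Write
$$
X=Z-W,\qquad K_0=\frac1{N(X)},\qquad K_m=\partial_1\cdots\partial_mK_0 .
$$
Cramer's rule gives
$$
\partial K_0=\frac{X^{-1}}{N(X)},\tag{3}
$$
which is the classical Cauchy–Fueter kernel. For $1\le m\le n$ and $W\notin\partial U$, set
$$
I_m(W)=\frac1{2\pi^2}\int_{\partial U}K_m\,Z_m\cdots Z_2\,(Dz)_1\,f(Z),
$$
where the product $Z_m\cdots Z_2$ is empty if $m=1$. These functions are smooth and may be differentiated under the integral sign. The left side of (1) is $I_n$.

By the classical formula in the first slot (see the Appendix), $I_1=f$ on $U$ and $I_1=0$ outside $\overline U$. In particular, $I_1$ is left $n$-regular on $\mathbb H\setminus\partial U$.

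> **Claim.** Let $2\le m\le n$. If $I_{m-1}$ is left $n$-regular, then $I_m=(\deg+m)I_{m-1}$.

The operator $\deg+m$ preserves left $n$-regularity, because $\partial_j^+\deg=(\deg+1)\partial_j^+$. So the Claim gives $I_n=\mathrm D_nI_1$ by induction, and this is (1).

To prove the Claim, split $I_m$ into two terms using $Z_m=X_m+W_m$.

**The term with $X_m$ equals $m\,I_{m-1}$.** By (3), $(\partial_mK_0)X_m=K_0$. Apply $\partial_1\cdots\partial_{m-1}$ to this identity. Since $X$ is affine in $W$, at most one derivative can fall on $X_m$, and $\partial_jX_m=-\tau_{jm}$. Matrices in different slots commute, so the product rule gives
$$
K_mX_m-\sum_{j<m}\bigl(\partial_1\cdots\widehat{\partial_j}\cdots\partial_mK_0\bigr)\,\tau_{jm}=K_{m-1},
$$
where the hat marks an omitted factor. Moving $\tau_{jm}$ to the left of the bracket renames slot $m$ as slot $j$, which turns the bracket into $K_{m-1}$. Hence
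$$
K_mX_m=(1+\tau_{1m}+\cdots+\tau_{m-1,m})\,K_{m-1}.\tag{4}
$$
The term with $X_m$ is therefore $(1+\tau_{1m}+\cdots+\tau_{m-1,m})I_{m-1}$. This equals $mI_{m-1}$ because $I_{m-1}$ is symmetric.

**The term with $W_m$ equals $\deg I_{m-1}$.** We have $K_m=\partial_mK_{m-1}$, and $K_{m-1}$ acts trivially in slot $m$. Multiplying the two matrices in that slot gives
$$
K_mW_m=R_mK_{m-1},\qquad\text{where $R$ is the matrix with entries }\ R_{ac}=\sum_bw_{bc}\frac{\partial}{\partial w_{ba}}.\tag{5}
$$
So the term with $W_m$ is $R_mF$, where $F=I_{m-1}$. Display only the $m$-th tensor index of $F$. The equation $\partial_m^+F=0$ says exactly that $\partial F_c/\partial w_{ba}=\partial F_a/\partial w_{bc}$ for all $a,b,c\in\{1,2\}$. Thus
$$
(R_mF)_a=\sum_{b,c}w_{bc}\frac{\partial F_c}{\partial w_{ba}}=\sum_{b,c}w_{bc}\frac{\partial F_a}{\partial w_{bc}}=\deg F_a.\tag{6}
$$
This proves the Claim, and with it (1) for $k=1$.

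**The remaining cases follow by symmetry.** For $k>1$, apply $\tau_{1k}$ to the formula just proved. This operator commutes with $k_{n/2}$, conjugates $\omega_1$ into $\omega_k$, and fixes $f$ and $\mathrm D_nf$.

For (2), use the transposition $Z\mapsto Z^T$, which is the reflection of $\mathbb H$ changing the sign of the $e_2$-coordinate. It preserves $N$, $dS$ and $\deg$. It carries the outward normal $\nu$ of $U$ to the outward normal $\nu^T$ of $U^T$, and it replaces the matrices $\partial$ and $\partial^+$ by their transposes. Hence $k_{n/2}(X^T)=k_{n/2}(X)^T$, and $f(Z)=g(Z^T)^T$ is left $n$-regular near the closure of $U^T$. The transpose of (1) for $f$, $U^T$ and $W^T$ is (2). ∎

## 3. Two by-products

The proof of the Claim used no property of $f$ or $U$. Regularity entered only through the function $I_{m-1}$, near the point $W$. This gives the following extension.

**Theorem 2.** *Let $\mu$ be any compactly supported finite measure on $\mathbb H$ with values in $\mathbb S^{\otimes n}$. Let*
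$$
F(W)=\int\left(\frac{(Z-W)^{-1}}{N(Z-W)}\otimes1\otimes\cdots\otimes1\right)d\mu(Z)
$$
*be its classical Cauchy–Fueter transform. If $F$ is left $n$-regular on an open set $V$ disjoint from the support of $\mu$, then*
$$
\int k_{n/2}(Z-W)\,(1\otimes Z\otimes\cdots\otimes Z)\,d\mu(Z)=\mathrm D_nF(W)\qquad\text{for }W\in V.
$$

*Proof.* Put $I_m=\int K_mZ_m\cdots Z_2\,d\mu(Z)$, so that $I_1=F$. The pointwise identities (4) and (5) give
$$
I_m=(1+\tau_{1m}+\cdots+\tau_{m-1,m}+R_m)\,I_{m-1}.
$$
If $I_{m-1}$ is left $n$-regular on $V$, then by symmetry and (6) the right side equals $(\deg+m)I_{m-1}$ there. This is again left $n$-regular, so induction gives $I_n=\mathrm D_nF$ on $V$. ∎

Formula (1) with $k=1$ is the case $d\mu=(2\pi^2)^{-1}\nu_1f\,dS$ on $\partial U$.

Identity (4) also gives the kernel in closed form. Expanding the product
$$
(1+\tau_{1n}+\cdots+\tau_{n-1,n})\cdots(1+\tau_{13}+\tau_{23})(1+\tau_{12})
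$$
produces each permutation of the slots exactly once. Iterating (4) therefore yields
$$
k_{n/2}(X)=\frac{n!}{N(X)}\,P\,(X^{-1})^{\otimes n},
$$
where $P=\frac1{n!}\sum_{\sigma\in S_n}\sigma$ is the projection onto symmetric tensors.

## Appendix: the classical formula

For completeness, here is the standard proof of the case $n=1$ [F, S], which is also the starting point of [FL].

Let $f$ be an $\mathbb S$-valued $C^1$ function with $\nabla^+f=0$ near $\overline U$. Put $q=X^{-1}/N(X)=-\frac12\nabla_Z|X|^{-2}$. For $Z\ne W$, with $\Delta$ the Laplacian of $\mathbb R^4$,
$$
\sum_{s=0}^3\frac{\partial}{\partial z^s}(q\,e_sf)=-\tfrac12\bigl(\Delta_Z|X|^{-2}\bigr)f+q\,\nabla^+f=0 .
$$
If $W\notin\overline U$, the divergence theorem gives $\int_{\partial U}q\,\nu f\,dS=0$.

If $W\in U$, the same theorem lets us replace $\partial U$ by a small sphere $|X|=r$. On that sphere $\nu=X/r$, so $q\nu=r^{-3}$, and the sphere has area $2\pi^2r^3$. Hence $\frac1{2\pi^2}\int_{\partial U}q\,\nu f\,dS$ is the mean of $f$ over the sphere, which tends to $f(W)$ as $r\to0$.

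For an $\mathbb S^{\otimes n}$-valued $f$ with $\partial_1^+f=0$, apply this with the indices in slots $2,\dots,n$ held fixed.
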